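\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\DeclareMathOperator{\Var}{Var}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\dd}{\,\mathrm{d}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{A short proof of subdiffusive concentration in first-passage percolation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of a theorem of Damron, Hanson and Sosoe on i.i.d.\ first-passage percolation in $\Z^d$, $d\ge2$. It states that if $\Prob(t_e=0)<p_c$ and the edge-weights have an exponential moment, then
\[
\Prob\left(|T(0,x)-\E T(0,x)|\ge\lambda\sqrt{\frac{\|x\|_1}{\log\|x\|_1}}\right)\le c_1e^{-c_2\lambda},\quad\|x\|_1>1,
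\]
and that the bound on the lower tail needs only $\E t_e^2(\log t_e)_+<\infty$. We replace the entropy method by one Poincar\'e-type inequality, valid for every function of the passage time, and treat the two tails together. Only two results are quoted: Kesten's estimate for paths with small passage time and Bonami's fourth moment inequality. A small addition to the proof shows that $\E t_e^2<\infty$ is enough for the lower tail and for sublinear variance.
\end{abstract}

\section{Introduction}

\subsection{The model}

Give the nearest-neighbor edges $e\in\mathcal{E}^d$ of $\Z^d$ independent weights $t_e$ with a common law $\mu$ on $[0,\infty)$. A lattice path $\pi$ has $\#\pi$ edges and passage time $T(\pi)=\sum_{e\in\pi}t_e$. For $x,y\in\Z^d$, put
\[
T(x,y)=\inf_{\pi:x\to y}T(\pi).
\]
A path attaining the infimum is a geodesic. This is the first-passage percolation model of Hammersley and Welsh \cite{HW}; the book \cite{ADH} is a general reference.

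Kesten \cite{K93} showed that $T(0,x)$ is exponentially concentrated on the diffusive scale $\|x\|_1^{1/2}$, and Talagrand \cite{T95} obtained Gaussian tails on that scale. The true fluctuations are believed to be smaller by a power of $\|x\|_1$. Such a gain has recently been proved for rotationally invariant models \cite{BSS,AB}, but for general lattice weights only a logarithm is known. It first appeared in the bound
\begin{equation}\label{eq:var}
\Var T(0,x)\le C\frac{\|x\|_1}{\log\|x\|_1},\quad\|x\|_1>1,
\end{equation}
which Benjamini, Kalai and Schramm \cite{BKS} proved for two-valued weights by combining an average over translations with an inequality of Talagrand \cite{T94}. Bena\"im and Rossignol \cite{BR} established the corresponding exponential concentration for ``nearly Gamma'' laws. Damron, Hanson and Sosoe then removed all regularity assumptions on $\mu$, both for the variance \cite{DHS15} and for the tails \cite{DHS14}.

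The proof in \cite{DHS14} applies the Falik--Samorodnitsky inequality \cite{FS} to the exponential of an averaged passage time. It bounds the entropies of the martingale increments, decouples the result from the geodesic by the variational formula, and controls the entropy created by this decoupling with a second logarithmic Sobolev inequality. Finally it transfers the tail bounds from the average to $T(0,x)$. Most of these steps are carried out separately for the two tails. The later treatments we know of \cite{ADH,Sosoe,CN} follow the same scheme. The purpose of this paper is to give a direct proof in which none of these steps is needed.

\subsection{Main result}

Let $p_c$ be the threshold for bond percolation on $\Z^d$. We always assume
\begin{equation}\label{eq:perc}
\mu(\{0\})<p_c,
\end{equation}
together with one of the moment conditions
\begin{gather}
\E e^{\alpha t_e}<\infty\quad\text{for some }\alpha>0,\label{eq:exp}\\
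\E t_e^2(\log t_e)_+<\infty.\label{eq:two}
\end{gather}

\begin{thm}[Damron--Hanson--Sosoe \cite{DHS14}]\label{thm:main}
Let $d\ge2$ and assume \eqref{eq:perc}. If \eqref{eq:exp} holds, there are $c_1,c_2>0$ such that, whenever $\|x\|_1>1$ and $\lambda\ge0$,
\begin{equation}\label{eq:both}
\Prob\left(|T(0,x)-\E T(0,x)|\ge\lambda\sqrt{\frac{\|x\|_1}{\log\|x\|_1}}\right)\le c_1e^{-c_2\lambda}.
\end{equation}
If \eqref{eq:two} holds, there are $c_1,c_2>0$ such that, for the same $x$ and $\lambda$,
\begin{equation}\label{eq:lower}
\Prob\left(T(0,x)-\E T(0,x)\le-\lambda\sqrt{\frac{\|x\|_1}{\log\|x\|_1}}\right)\le c_1e^{-c_2\lambda}.
\end{equation}
\end{thm}

\begin{remark}
In the Appendix we show that \eqref{eq:lower} and \eqref{eq:var} remain true when \eqref{eq:two} is weakened to $\E t_e^2<\infty$. We have not found this in the literature. The proof of Theorem~\ref{thm:main} does not use the Appendix.
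\end{remark}

\subsection{Outline of the proof}

Write $T=T(0,x)$ and $n=\|x\|_1$. It is enough to bound $\Var e^{\theta T}$ (Section~\ref{sec:setup}), and we do so after generating the weights from fair bits. There are three steps, each of which handles both signs of $\theta$.

The main observation is that a bit can change a function $\Psi(T)$ only if it changes $T$. We therefore apply $\Psi$ first and average over translations afterwards, reversing the order in \cite{BR,DHS14}. The only influence bound then needed concerns the probability that a bit changes $T$, and it gains a factor $\log n$ in the Poincar\'e inequality for all $\Psi$ at once (Section~\ref{sec:influences}).

What remains is a bound of diffusive order on the discrete gradient of $e^{\theta T}$. In Section~\ref{sec:derivative} we factor out the value of $e^{\theta T}$ at $t_e=0$. This reduces the contribution of an edge $e$ to a telescoping integral of one monotone function, and bounds the gradient by a sum along a geodesic. In Section~\ref{sec:paths} we show that this sum has mean $O(n)$ under the measure tilted by $e^{2\theta T}$. Since errors $e^{O(n)}$ in the moment generating function are harmless here, Jensen's inequality suffices.

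Several ingredients are borrowed. The averaging is the idea of \cite{BKS}, in the form used in \cite{AZ,Sodin}, and the split into low and high frequencies is that of Kahn, Kalai and Linial \cite{KKL}. Tanguy \cite{Tanguy} combined hypercontractivity with H\"older's inequality in a similar way for exponentials of Gaussian maxima. The encoding by bits, the formula \eqref{eq:linear} and the use of logarithmic auxiliary weights along the geodesic come from \cite{DHS15}. The telescoping in \eqref{eq:telescope} is the simplest case of a lemma in \cite[Section~4.2]{DHS14}, credited there to a referee. Lemma~\ref{lem:paths} combines the basic union bound for greedy lattice animals \cite{CGGK} with a comparison of length and passage time as in \cite{DK,DHS14}.

\subsection{Preliminary results}

The letters $C,c$ denote positive constants which may change from line to line. They depend only on $d$, $\mu$ and $\alpha$. We use the following estimate, \cite[Proposition~5.8]{K86}.

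\begin{prop}[Kesten]\label{prop:kesten}
Under \eqref{eq:perc} there are $a,c,C>0$ such that for every integer $k\ge1$,
\[
\Prob\big(\text{some self-avoiding $\pi$ from $0$ has $\#\pi\ge k$ and $T(\pi)<ak$}\big)\le Ce^{-ck}.
\]
\end{prop}

Let $\varphi(u)=\inf\{t:\mu([0,t])\ge u\}$, a non-decreasing function on $(0,1)$. We realize the weights as $t_e=\varphi(U_e)$, with $(U_e)$ independent and uniform on $(0,1)$, and set
\[
w_e=1+\log(1/U_e),\qquad W(\pi)=\sum_{e\in\pi}w_e.
\]

\begin{lma}\label{lem:paths}
There are constants $A,b>0$ and a random variable $R\ge0$ with $\E e^{2bR}<\infty$ such that every self-avoiding path $\pi$ from $0$ satisfies
\[
\#\pi\le W(\pi)\le AT(\pi)+R.
\]
\end{lma}

\begin{proof}
The first inequality holds because $w_e\ge1$. Since $\E e^{w_e/2}<\infty$, we can fix $L>0$ with $\rho:=2de^{-L/2}\,\E e^{w_e/2}<1$. Define
\[
R_1=\sup_\pi\big(\#\pi-T(\pi)/a\big),\qquad R_2=\sup_\pi\big(W(\pi)-L\#\pi\big),
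\]
where $\pi$ ranges over self-avoiding paths from $0$, including the empty one. If $R_1>k\ge0$, some $\pi$ of length $\ell>k$ has $T(\pi)<a\ell$. Summing Proposition~\ref{prop:kesten} over $\ell$ gives $\Prob(R_1>k)\le Ce^{-ck}$. There are at most $(2d)^\ell$ paths of length $\ell$, so $\E e^{R_2/2}\le\sum_{\ell\ge0}\rho^\ell<\infty$. Finally $W(\pi)\le L\#\pi+R_2\le(L/a)T(\pi)+LR_1+R_2$. Take $A=L/a$, $R=LR_1+R_2$ and $b$ small.
\end{proof}

By the lemma, almost surely only finitely many self-avoiding paths from $0$ have passage time below any given level, so geodesics exist. Let $G(y,y')$ be the largest length of a self-avoiding geodesic from $y$ to $y'$. Using a fixed shortest lattice path, we have $\E T(y,y')\le\|y-y'\|_1\E t_e$. The lemma and translation invariance then give
\begin{equation}\label{eq:length}
\E G(y,y')\le C\|y-y'\|_1.
\end{equation}

\section{Setup for the proof}\label{sec:setup}

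Fix $x$ with $n=\|x\|_1\ge2$, and write $T=T(0,x)$ and $T_z=T(z,z+x)$. Let $\gamma$ be the first self-avoiding geodesic from $0$ to $x$ in some fixed enumeration of paths. To treat the two parts of Theorem~\ref{thm:main} together, put
\[
\beta=\alpha/4\ \text{ when working under \eqref{eq:exp}},\qquad\beta=0\ \text{ when working under \eqref{eq:two}}.
\]
In both cases $\psi(t)=te^{\beta t}$ satisfies
\begin{equation}\label{eq:psi}
\E\,\psi(t_e)^2(\log\psi(t_e))_+<\infty.
\end{equation}
Bounding $T$ by the passage time of a fixed path of length $n$, we also have
\begin{equation}\label{eq:crude}
\E T\le Cn,\qquad\E e^{4\beta T}\le e^{Cn}.
\end{equation}
Sections~\ref{sec:influences}--\ref{sec:end} are devoted to the following bound.

\begin{thm}\label{thm:variance}
There is a constant $C_0$, independent of $x$, such that with $K=C_0n/\log n$,
\[
\Var e^{\theta T}\le K\theta^2\,\E e^{2\theta T}\quad\text{for all }\theta\in[-1,\beta].
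\]
\end{thm}

\subsection{Theorem~\ref{thm:variance} implies Theorem~\ref{thm:main}}

This is a standard iteration \cite{AS,Ledoux,BR}. Since $n/\log n\ge1$, we may enlarge $C_0$ so that $K^{-1/2}\le1$, and so that $K^{-1/2}\le\beta$ if $\beta>0$. Let $\Lambda(\theta)=\log\E e^{\theta(T-\E T)}$, and take $\theta\in[-1,\beta]$ with $K\theta^2\le1$. Theorem~\ref{thm:variance} at $\theta/2$ says that $(1-K\theta^2/4)\,\E e^{\theta T}\le(\E e^{\theta T/2})^2$. As $-\log(1-s)\le2s$ on $[0,1/4]$,
\[
\Lambda(\theta)\le2\Lambda(\theta/2)+K\theta^2/2.
\]
Iterating gives $\Lambda(\theta)\le2^j\Lambda(2^{-j}\theta)+K\theta^2$ for all $j$. The first term on the right tends to $0$, because $\Lambda(s)=o(|s|)$ as $s\to0$ in $[-1,\beta]$, by dominated convergence. Hence $\Lambda(\theta)\le1$. Markov's inequality with $\theta=-K^{-1/2}$ yields
\[
\Prob\big(T-\E T\le-\lambda\sqrt K\big)\le e^{1-\lambda},
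\]
which is \eqref{eq:lower}. If $\beta>0$, the choice $\theta=K^{-1/2}$ gives the same bound for the upper tail, and \eqref{eq:both} follows.

\subsection{Bernoulli encoding and Bonami's inequality}

Write $U_e=\sum_{j\ge1}2^{-j}\omega_{e,j}$, where the $\omega_i$, $i\in\mathcal{E}^d\times\{1,2,\dots\}$, are independent and uniform on $\{0,1\}$. All random variables are now functions of $\omega$. Let $\sigma_i$ be the measure-preserving involution that flips $\omega_i$, and for $f\in L^2$ define
\[
\Delta_if=\tfrac12(f-f\circ\sigma_i),\qquad\|\nabla f\|^2=\sum_i\|\Delta_if\|_2^2.
\]
The functions $\chi_S=\prod_{i\in S}(2\omega_i-1)$, with $S$ finite, form an orthonormal basis of $L^2$. If $f=\sum_S\hat f(S)\chi_S$, then $\Delta_if=\sum_{S\ni i}\hat f(S)\chi_S$, so $\|\nabla f\|^2=\sum_S\#S\,\hat f(S)^2$. The second result we quote is from \cite{Bonami}; a short proof by induction is in \cite[Section~9.1]{OD}.

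\begin{prop}[Bonami]
If $p$ is a finite linear combination of the $\chi_S$ with $\#S\le k$, then $\|p\|_4\le3^{k/2}\|p\|_2$.
\end{prop}

By Fatou's lemma this extends to the closed span of these $\chi_S$. Let $\Pi_k$ be the orthogonal projection onto that space, for real $k>0$. For $g\in L^2$ we have $\|\Pi_kg\|_2^2=\E[g\,\Pi_kg]\le3^{k/2}\|g\|_{4/3}\|\Pi_kg\|_2$. Together with H\"older's inequality, this gives
\begin{equation}\label{eq:small}
\|\Pi_kg\|_2\le3^{k/2}\|g\|_{4/3}\le3^{k/2}\,\Prob(g\ne0)^{1/4}\|g\|_2.
\end{equation}

\section{Bound on influences}\label{sec:influences}

Let $m=\lceil n^{1/4}\rceil$ and $B=\{0,\dots,m-1\}^d$. A given bit rarely affects a typical translate of $T$:

\begin{lma}\label{lem:influence}
For every $i$, $\displaystyle\ \frac1{\#B}\sum_{z\in B}\Prob(\Delta_iT_z\ne0)\le Cn^{-1/12}$.
\end{lma}

\begin{proof}
Let $i=(e,j)$ and let $v$ be an endpoint of $e$. If flipping $\omega_i$ increases $T_z$, then before the flip every geodesic from $z$ to $z+x$ uses $e$. By symmetry and translation invariance,
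\[
\Prob(\Delta_iT_z\ne0)=2\Prob(T_z\circ\sigma_i>T_z)\le2\Prob(\gamma\text{ visits }v-z).
\]
The sum over $z\in B$ is thus at most $2\E N$, where $y_1,\dots,y_N$ are the vertices of $\gamma$ in $v-B$, listed in order along $\gamma$. The part of $\gamma$ between $y_k$ and $y_l$ is a geodesic with at least $|k-l|$ edges. Therefore
\[
\frac{N^3-N}3=\sum_{k,l=1}^N|k-l|\le\sum_{y,y'\in v-B}G(y,y').
\]
By \eqref{eq:length} and $N\le m^d$, we get $(\E N)^3\le\E N^3\le Cm^{2d+1}$. So $\E N/m^d\le Cm^{(1-d)/3}\le Cn^{-1/12}$, since $d\ge2$.
\end{proof}

The next proposition is the source of the logarithm.

\begin{prop}\label{prop:poincare}
Let $\Psi$ be any Borel function with $f=\Psi(T)\in L^2$, and put $f_z=\Psi(T_z)$. Then, with $C$ independent of $\Psi$,
\[
\Var f\le\frac C{\log n}\|\nabla f\|^2+2\max_{z\in B}\E(f-f_z)^2.
\]
\end{prop}

\begin{proof}
Let $h=(\#B)^{-1}\sum_{z\in B}f_z$. Then
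\[
\Var f\le2\Var h+2\E(f-h)^2\le2\Var h+2\max_{z\in B}\E(f-f_z)^2,
\]
so we must bound $\Var h$. Separating the sets with $\#S>k$ from the others,
\begin{equation}\label{eq:split}
\Var h=\sum_{S\ne\emptyset}\hat h(S)^2\le\frac1k\|\nabla h\|^2+\sum_i\|\Pi_k\Delta_ih\|_2^2.
\end{equation}
Translation invariance gives $\|\nabla f_z\|^2=\|\nabla f\|^2$, so $\|\nabla h\|^2\le\|\nabla f\|^2$ by convexity. For the last sum, note that $\Delta_if_z=0$ wherever $\Delta_iT_z=0$. Applying \eqref{eq:small} to each $\Delta_if_z$, then Cauchy--Schwarz, then Jensen's inequality and Lemma~\ref{lem:influence}, we find
\begin{align*}
\|\Pi_k\Delta_ih\|_2^2&\le3^k\bigg(\frac1{\#B}\sum_{z\in B}\Prob(\Delta_iT_z\ne0)^{1/4}\|\Delta_if_z\|_2\bigg)^2\\
&\le C3^kn^{-1/24}\frac1{\#B}\sum_{z\in B}\|\Delta_if_z\|_2^2.
\end{align*}
Summing over $i$ in \eqref{eq:split} gives $\Var h\le(k^{-1}+C3^kn^{-1/24})\|\nabla f\|^2$. Now choose $k$ so that $3^k=n^{1/48}$.
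\end{proof}

\section{Derivative bound}\label{sec:derivative}

From now on $f=e^{\theta T}$ and $f_z=e^{\theta T_z}$, with $\theta\in[-1,\beta]$. All constants are uniform in $\theta$.

\begin{prop}\label{prop:edge}
For every edge $e$,
\begin{align}
\E[t_e^2f^2]&\le C\,\E f^2,\label{eq:edge1}\\
\sum_{j\ge1}\E(\Delta_{e,j}f)^2&\le C\theta^2\,\E\big[f^2w_e\mathbf{1}_{\{e\in\gamma\}}\big].\label{eq:edge2}
\end{align}
\end{prop}

\begin{proof}
Fix the bits of all other edges, and write $\E_e$ for the expectation over those of $e$. Let $T^0$ be the value of $T$ when $t_e$ is set to $0$. Let $T^\infty<\infty$ be the infimum of $T(\pi)$ over paths from $0$ to $x$ that avoid $e$, and put $D=T^\infty-T^0\ge0$. Splitting the self-avoiding paths according to whether they use $e$ shows that
\begin{equation}\label{eq:linear}
T=T^0+\min\{t_e,D\}.
\end{equation}
If $t_e<D$, then $T<T^\infty$ and so $e\in\gamma$. With $f_0=e^{\theta T^0}$, \eqref{eq:linear} gives
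\begin{equation}\label{eq:compare}
f_0e^{-t_e}\le f\le f_0e^{\beta t_e}.
\end{equation}
Thus $\E_e[t_e^2f^2]\le f_0^2\,\E\psi(t_e)^2$ and $\E_ef^2\ge f_0^2\,\E e^{-2t_e}$, which proves \eqref{eq:edge1}.

For \eqref{eq:edge2}, write
\[
f=f_0\big(1+\theta g(U_e)\big),\qquad g(u)=\int_0^{\min\{\varphi(u),D\}}e^{\theta s}\dd s.
\]
For either sign of $\theta$, the function $g$ is non-decreasing and $0\le g(u)\le\psi(\min\{\varphi(u),D\})$. Changing $\omega_{e,j}$ from $0$ to $1$ adds $\delta=2^{-j}$ to $U_e$. Since $(r-s)^2\le r^2-s^2$ for $r\ge s\ge0$,
\begin{align}
\E_e(\Delta_{e,j}f)^2&=\tfrac12\theta^2f_0^2\,\E_e\big[(g(U_e+\delta)-g(U_e))^2\mathbf{1}_{\{\omega_{e,j}=0\}}\big]\notag\\
&\le\tfrac12\theta^2f_0^2\int_0^{1-\delta}\big(g(u+\delta)^2-g(u)^2\big)\dd u\notag\\
&=\tfrac12\theta^2f_0^2\int_0^\delta\big(g(1-u)^2-g(u)^2\big)\dd u.\label{eq:telescope}
\end{align}
The last integrand is non-negative on $(0,1/2)$, and at most $2\log(1/u)$ indices $j\ge1$ have $2^{-j}>u$. Hence
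\[
\sum_{j\ge1}\E_e(\Delta_{e,j}f)^2\le\theta^2f_0^2J,\qquad J:=\int_0^{1/2}\big(g(1-u)^2-g(u)^2\big)\log\frac1u\dd u.
\]

Let $V=\{u\in(0,1/2):\varphi(u)<D\}$. We claim that
\begin{equation}\label{eq:J}
J\le C\int_V\log\frac1u\dd u.
\end{equation}
If $D\le\varphi(1/2)$, this holds because $g\le\psi(\varphi(1/2))$ and $g(1-u)=g(u)$ for $u\in(0,1/2)\setminus V$. If $D>\varphi(1/2)$, then $V=(0,1/2)$, and we need only $J\le C$. For $y\ge0$ we have $y^2\log(1/u)\le4y^2(\log y)_++u^{-1/2}\log(1/u)$, as one sees by comparing $y$ with $u^{-1/4}$. Taking $y=\psi(\varphi(1-u))$ and integrating, we get $J\le C$ from \eqref{eq:psi}.

Finally, when $U_e\in V$ we have $e\in\gamma$, and also $f_0\le e^{\varphi(1/2)}f$ by \eqref{eq:compare}. So \eqref{eq:J} gives $f_0^2J\le C\,\E_e[f^2w_e\mathbf{1}_{\{e\in\gamma\}}]$. Integrating over the other edges proves \eqref{eq:edge2}.
\end{proof}

\section{Control along the geodesic}\label{sec:paths}

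\begin{prop}\label{prop:gradient}
We have $\|\nabla f\|^2\le C\theta^2n\,\E f^2$.
\end{prop}

\begin{proof}
Let $\E_\theta X=\E[f^2X]/\E f^2$ denote expectation under the tilted measure. Summing \eqref{eq:edge2} over $e$ and using Lemma~\ref{lem:paths},
\[
\|\nabla f\|^2\le C\theta^2\,\E[f^2W(\gamma)]\le C\theta^2\big(A\,\E_\theta T+\E_\theta R\big)\E f^2.
\]
It remains to show that $\E_\theta T$ and $\E_\theta R$ are at most $Cn$. By \eqref{eq:crude} and Jensen's inequality, $\E f^4\le e^{Cn}$ and $\E f^2\ge e^{2\theta\E T}\ge e^{-Cn}$. So for any $X\ge0$ and $s>0$, Jensen and Cauchy--Schwarz give
\[
e^{s\E_\theta X}\le\E_\theta e^{sX}\le e^{Cn}\big(\E e^{2sX}\big)^{1/2}.
\]
The choice $X=R$, $s=b$ shows that $\E_\theta R\le Cn$. If $\beta>0$, the choice $X=T$, $s=\beta$ shows that $\E_\theta T\le Cn$. If $\beta=0$, then $\theta\le0$, so $(T-\E T)(f^2-e^{2\theta\E T})\le0$. Taking expectations gives $\E_\theta T\le\E T\le Cn$.
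\end{proof}

\section{Proof of Theorem~\ref{thm:variance}}\label{sec:end}

Only the last term in Proposition~\ref{prop:poincare} is left to estimate. For $z\in B$, let $e_1,\dots,e_\ell$ list the edges of a fixed shortest lattice path from $0$ to $z$, followed by those of its translate by $x$. Then $\ell\le2dm$, and $|T-T_z|\le t_{e_1}+\dots+t_{e_\ell}$ by the triangle inequality. The mean value theorem and Cauchy--Schwarz give
\[
(f-f_z)^2\le\theta^2(f^2+f_z^2)(T-T_z)^2\le\theta^2\ell\sum_{k=1}^\ell t_{e_k}^2(f^2+f_z^2).
\]
By translation invariance, \eqref{eq:edge1} also holds for $f_z$. Hence $\E(f-f_z)^2\le C\theta^2m^2\,\E f^2$. Inserting this and Proposition~\ref{prop:gradient} into Proposition~\ref{prop:poincare}, we obtain
\[
\Var f\le C\theta^2\left(\frac n{\log n}+m^2\right)\E f^2.
\]
Since $m^2\le4\sqrt n\le Cn/\log n$, this proves Theorem~\ref{thm:variance}, and with it Theorem~\ref{thm:main}.\qed

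\appendix
\section{Two moments suffice}

Here we remove the logarithm from \eqref{eq:two} by going around an edge, a device familiar from Cox and Durrett \cite{CD}.

\begin{thm}
Let $d\ge2$. Under \eqref{eq:perc} and $\E t_e^2<\infty$, both \eqref{eq:lower} and \eqref{eq:var} hold.
\end{thm}

\begin{proof}
Take $\beta=0$. The logarithm in \eqref{eq:two} was used only to prove \eqref{eq:J} when $D>\varphi(1/2)$. For each $e$, let $P_e$ consist of the other three sides of a fixed unit square containing $e$, and set
\[
v_e=\sum_{e'\in P_e}\log(1+t_{e'}).
\]
This variable does not depend on the bits of $e$. Rerouting paths through $P_e$ shows that $D\le\sum_{e'\in P_e}t_{e'}$, so $M=1+D$ satisfies $\log M\le v_e$. Now use $g\le\min\{\varphi,D\}$ and $\log(1/u)\le2\log M+(\log(M^{-2}/u))_+$ to get
\[
J\le2\,\E[t_e^2]\log M+D^2\int_0^{M^{-2}}\log\frac{M^{-2}}u\dd u\le2\,\E[t_e^2]\,v_e+1.
\]
Thus in both cases $J\le C\int_V(\log(1/u)+v_e)\dd u$, and \eqref{eq:edge2} holds with $w_e+v_e$ in place of $w_e$.

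Lemma~\ref{lem:paths} also holds for the weights $w_e+v_e$. Indeed, each edge belongs to at most $6d$ of the sets $P_e$, so every self-avoiding $\pi$ satisfies
\[
\E\exp\bigg(\frac1{6d}\sum_{e\in\pi}v_e\bigg)\le(1+\E t_e)^{3\#\pi}.
\]
The union bound used for $R_2$ then shows that, for $L'$ large, $\sup_\pi(\sum_{e\in\pi}v_e-L'\#\pi)$ has an exponential moment. Combining this with $\#\pi\le T(\pi)/a+R_1$ gives the lemma for the new weights.

The rest of the proof is unchanged, and yields Theorem~\ref{thm:variance} for $\theta\in[-1,0]$ and hence \eqref{eq:lower}. For \eqref{eq:var}, divide the bound of Theorem~\ref{thm:variance} by $\theta^2$ and let $\theta\uparrow0$. Since $|e^{\theta T}-1|\le|\theta|T$ and $T\in L^2$, dominated convergence gives $\Var T\le K$.
\end{proof}

\end{document}
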